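\documentclass[10pt,letterpaper]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{array}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\et}{\text{\'et}}
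\newcolumntype{C}[1]{>{\centering\arraybackslash}p{#1}}

\title{A variety none of whose covers lifts modulo $p^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every smooth projective variety of dimension at least two in characteristic $p$ has a finite cover $X$ such that no smooth proper variety dominating $X$ lifts modulo $p^2$. Thus the Deligne--Illusie decomposition cannot be restored by any alteration, separable or not. The examples can be taken simply connected. In the other direction, we show that the pullback of the de Rham complex of any smooth projective variety, which is known to decompose along Frobenius, also decomposes along some generically \'etale alteration.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. Deligne and Illusie \cite[Thm.~2.1, Thm.~3.5]{DI87} proved that a smooth $k$-variety $Y$ lifts to $W_2(k)$ if and only if $\tau^{\le 1}F_*\Omega^\bullet_Y$ is the direct sum of its shifted cohomology sheaves. Bhatt, Petrov and Vologodsky found that the whole complex decomposes, with no hypothesis on $Y$, once it is pulled back along Frobenius \cite[Rmk.~2.7.5]{fg}, \cite[Thm.~1.2]{Petrov25}. Li and Mondal \cite{LM25} traced this to an action of $\mathbb{G}_m$.

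One is led to ask how much of Hodge theory can be recovered by passing to a cover. The question has two meanings. One can pull the de Rham complex back to the cover, or one can take the de Rham complex of the cover itself. It is the second that would give vanishing theorems on the cover.

\begin{definition}
A variety $Y$ \emph{dominates} a variety $X$ if there is a dominant rational map $Y\dashrightarrow X$. We put no restriction on the dimension of $Y$ or on the separability of the map.
\end{definition}

Our main theorem says that the second question has a negative answer, for all sufficiently large covers of any variety of dimension at least two.

\begin{theorem}\label{main1}
Let $X_0$ be a smooth projective variety of dimension $n\ge 2$ over $k$. There are a smooth projective variety $X$ and a finite, generically \'etale morphism $X\to X_0$ such that the following hold for every smooth proper variety $Y$ and every dominant rational map $f\colon Y\dashrightarrow X$.
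\begin{enumerate}
\item The complex $\tau^{\le 1}F_*\Omega^\bullet_Y$ does not decompose. In particular, $Y$ does not lift to $W_2(k)$.
\item If $f$ is a finite morphism, then $H^1(Y,M^{-1})\neq 0$ for some ample line bundle $M$.
\item If $df$ has generic rank at least two, for instance if $f$ is separable, then the Hodge-to-de Rham spectral sequence of $Y$ does not degenerate at $E_1$.
\end{enumerate}
If $X_0=\bP^n$, then $X$ can be chosen simply connected.
\end{theorem}

The dimension bound is sharp, since smooth proper curves lift. The difficulty lies in the inseparable maps. The usual obstructions to lifting are differential forms or cohomology classes, and any one of these is killed by some cover. We therefore equip $X$ with a whole frame of locally exact forms of negative degree, which we call a \emph{Tango frame} (Definition~\ref{frame}). Only a map that factors through Frobenius kills all members of the frame, and such a map can be untwisted. A vanishing theorem for mobile line bundles then shows that the surviving form obstructs the decomposition.

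The first question has the opposite answer: inseparability is not needed.

\begin{theorem}\label{main2}
Let $X$ be a smooth projective variety over $k$. There are a smooth projective variety $Y$ and a surjective, generically \'etale morphism $\pi\colon Y\to X^{(1)}$ such that
\[
\pi^*F_{X/k,*}\Omega^\bullet_{X}\simeq\bigoplus_{i\ge0}\pi^*\Omega^i_{X^{(1)}}[-i]\qquad\text{in } D(Y).
\]
\end{theorem}

For a variety $X$ as in Theorem~\ref{main1}, the situation is summarized in the following table.

\begin{center}
\def\arraystretch{1.4}
\begin{tabular}{|C{13em}|C{11em}|C{11em}|}
\hline
\textbf{Cover} & \textbf{Pulled back complex} & \textbf{Complex of the cover}\\ \hline
Frobenius & decomposes & does not decompose\\ \hline
A suitable separable alteration & decomposes & does not decompose\\ \hline
Any smooth proper cover & depends on the cover & does not decompose\\ \hline
\end{tabular}
\end{center}
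\vspace{2mm}

\begin{corollary}\label{cor}
\leavevmode
\begin{enumerate}
\item Every function field $K/k$ of transcendence degree at least two has a finite separable extension $K'$ such that no smooth proper variety whose function field contains $K'$ lifts to $W_2(k)$.
\item There is a smooth projective surface over $\overline{\bF}_p$ such that no smooth proper variety dominating it lifts either to $W_2(\overline{\bF}_p)$ or to characteristic zero.
\end{enumerate}
\end{corollary}

\begin{remark}
The closest earlier result is due to van Dobben de Bruyn \cite{vDdB21}. He constructed, for every $p$, a smooth projective surface over $\overline{\bF}_p$ that is not dominated by any smooth proper variety lifting to characteristic zero. This is the characteristic zero half of Corollary~\ref{cor}(2). His argument uses morphisms to curves of higher genus and the fundamental group, and it concerns lifts to characteristic zero rather than lifts modulo $p^2$. Theorem~\ref{main1} concerns lifts modulo $p^2$ and applies to simply connected varieties. Neither theorem implies the other. For varieties that themselves fail to lift modulo $p^2$, see \cite{Ray78, AZ17}, and for the birational form of the question see \cite{LS14}. Large classes of varieties whose de Rham complex does decompose are given in \cite{Petrov25, IY26}; by Theorem~\ref{main1}, no proper member of these classes dominates $X$.

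Several ingredients are classical. Locally exact forms of negative degree go back to Tango, Raynaud and Mukai \cite{Tan72, Ray78, Muk13}. Section~\ref{sec3} combines Ramanujam's connectedness argument \cite{Ram72} with Raynaud's descending induction \cite[2.8, 2.9]{DI87}. The proof of Theorem~\ref{main2} applies the covering method of Kresch and Vistoli \cite{KV04} to a truncation of the de Rham gerbe. Separable covers replace Frobenius in a similar way in \cite{SS12}, for local cohomology classes.
\end{remark}

\begin{remark}\label{limits}
The results have the following limits. We do not exclude lifts of $Y$ over ramified bases, except in Corollary~\ref{cor}(2). We do not know whether Theorem~\ref{main1}(3) holds without the hypothesis on $df$, so it remains possible that some inseparable cover has a degenerate spectral sequence although its de Rham complex does not decompose. Our methods also say nothing about whether smooth $F$-split varieties lift beyond $W_2(k)$.
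\end{remark}

\section{Preliminary reductions}

Varieties are integral, separated and of finite type over $k$, and $F$ denotes the absolute Frobenius.

\begin{notation}
For a smooth variety $Y$, let $B^1_Y$ be the cokernel of $\cO_Y\to F_*\cO_Y$. It is a vector bundle, and $d$ embeds it in $F_*\Omega^1_Y$. For a line bundle $L$, the projection formula gives
\begin{equation}\label{tango}
0\to L^{-1}\to F_*L^{-p}\to B^1_Y\otimes L^{-1}\to 0,\qquad B^1_Y\otimes L^{-1}\subset F_*(\Omega^1_Y\otimes L^{-p}).
\end{equation}
A section of $B^1_Y\otimes L^{-1}$ is thus given by local sections of $L^{-p}$ whose differences are $p$-th powers of sections of $L^{-1}$. Such sections can be pulled back along morphisms of smooth varieties, compatibly with the pullback of forms.
\end{notation}

\begin{definition}[Tango frames]\label{frame}
Let $X$ be a smooth projective variety of dimension $n\ge2$. A \emph{Tango frame} on $X$ consists of
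\begin{enumerate}
\item an ample, globally generated line bundle $L$ whose associated morphism is generically unramified, and
\item sections $\omega_1,\dots,\omega_n\in H^0(X,B^1_X\otimes L^{-1})$ which form a basis of $\Omega^1_X\otimes L^{-p}$ at the generic point.
\end{enumerate}
\end{definition}

\begin{definition}[Mobile line bundles]
A line bundle $M$ on a smooth proper variety $Y$ is \emph{mobile} if there is a subspace $V\subset H^0(Y,M)$ whose base locus has codimension at least two and whose associated rational map has image of dimension at least two.
\end{definition}

The next proposition is the reason for using a frame rather than a single form.

\begin{proposition}\label{survive}
Suppose that $X$ has a Tango frame, that $Y$ is smooth and proper, and that $f\colon Y\dashrightarrow X$ is dominant. Then there is a mobile line bundle $M$ on $Y$ with $H^0(Y,B^1_Y\otimes M^{-1})\ne0$. If $f$ is a finite morphism, then $M$ can be taken ample.
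\end{proposition}

\begin{proof}
Write $K=k(X)$ and $E=k(Y)$, so that $K\subset E$. Since $\bigcap_e E^{p^e}=k$, there is a largest $e\ge0$ with $K\subset E^{p^e}$. The subfield $K^{1/p^e}\subset E$ is the function field of the normalization $X_1$ of $X$ in $K^{1/p^e}$. As a scheme, $X_1$ is isomorphic to $X$; only the structure map to $\Spec k$ is twisted by an automorphism of $k$. Hence $X_1$ has a Tango frame. If $f$ is a finite morphism, then so is $Y\dashrightarrow X_1$, because $Y$ is normal. Replacing $X$ by $X_1$, we may assume that $K\not\subset E^p$. The kernel of $d$ on $E$ is $E^p$, so now $df\neq0$.

The map $f$ is defined on an open subset $U\subset Y$ whose complement has codimension at least two. Let $M$ be the line bundle on $Y$ extending $f^*L$. The sections of $L$ pull back and extend to sections of $M$ without common zeros on $U$. The image of the resulting map has dimension $n\ge 2$, since $L$ is ample. So $M$ is mobile, and it is ample if $f$ is a finite morphism.

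The $\omega_a$ generically span $\Omega^1_X\otimes L^{-p}$ and $df\ne0$, so $f^*\omega_a\neq0$ for some $a$. This section of the vector bundle $B^1_Y\otimes M^{-1}$ extends from $U$ to $Y$.
\end{proof}

We shall produce varieties twice by the following form of Bertini's theorem.

\begin{lemma}\label{bertini}
Let $P\subset\bP^r$ be a projective variety of dimension greater than $n\ge1$, and let $U\subset P$ be a smooth open subset whose complement has codimension greater than $n$. Let $E_1,\dots,E_l\subset\Omega^1_U$ be subbundles of rank $n$. Then a general linear section $X$ of $P$ of dimension $n$ is a smooth projective variety contained in $U$, and each map $E_i|_X\to\Omega^1_X$ is an isomorphism at the generic point.
\end{lemma}

\begin{proof}
Let $G$ be the Grassmannian of linear subspaces $\Lambda\subset\bP^r$ of codimension $\dim P-n$. A general $\Lambda$ misses $P\setminus U$ for dimension reasons, and $U\cap\Lambda$ is smooth and irreducible by Bertini's theorems \cite[Thm.~6.3]{Jou83}.

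The incidence variety $I=\{(u,\Lambda):u\in U\cap\Lambda\}$ is irreducible of dimension $\dim G+n$. Let $I^\circ\subset I$ be the open subset where $\Lambda$ is transversal to $U$ at $u$ and the fibre of each $E_i$ maps isomorphically to the cotangent space of $U\cap\Lambda$ at $u$. Every $n$-plane in $T_uU$ is the tangent space of a transversal linear section, and each $E_i$ imposes a nonempty open condition on the $n$-plane. So $I^\circ$ is nonempty. Then $\dim(I\setminus I^\circ)<\dim G+n$, and hence $I^\circ$ meets the general fibre of $I\to G$.
\end{proof}

\section{Mobile line bundles and vanishing}\label{sec3}

In this section $Y$ is a smooth proper variety, not necessarily projective, and $M$ is a mobile line bundle on $Y$. The letters $q$ and $q'$ denote powers of $p$.

\begin{lemma}\label{divisor}
There is an effective divisor $D\ne0$ with $\cO_Y(D)\simeq M$ such that
\begin{enumerate}
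\item $H^0(qD,\cO_{qD})=k$ for all $q$, and
\item the map $H^1_{\et}(Y,\bF_p)\to H^1_{\et}(D,\bF_p)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $H^1_{\et}(Y,\bF_p)$ is finite. Let $Y_1\to Y$ be the connected Galois \'etale cover corresponding to the maximal elementary abelian $p$-quotient of $\pi_1(Y)$. The scheme $Y_1$ is smooth and connected, hence irreducible.

Let $V\subset H^0(Y,M)$ be as in the definition of mobility, with associated rational map $\phi$, and let $D$ be the divisor of a general element of $V$. The image of $\phi$ has dimension at least two. By Bertini's irreducibility theorem \cite[Thm.~6.3]{Jou83}, the preimage $D_1\subset Y_1$ of $D$ is irreducible away from the base locus. The base locus has codimension at least two, so $D_1$ and $D$ are irreducible. Every connected $\mathbb{Z}/p$-cover of $Y$ is a quotient of $Y_1$, so it stays connected over $D$. This proves (2).

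The divisor $D$ need not be reduced; write $D=rD_0$ with $D_0$ integral. The sheaf $\cO_{qD}$ has a filtration with graded pieces $\cO_{D_0}(-jD_0)$ for $0\le j<qr$. For (1) it suffices to show that these have no sections when $j\ge1$. A nonzero section $t$ would give a nonzero section $t^r$ of $M^{-j}|_{D_0}$. Since $D$ is general, $\phi$ is nonconstant on $D_0$, so there are $a,b\in V$ whose ratio is a nonconstant rational function on $D_0$. But $t^ra^j$ and $t^rb^j$ are nonzero regular functions on the proper variety $D_0$, hence constants. Then $(a/b)^j$ is constant, which is a contradiction.
\end{proof}

\begin{proposition}\label{nilpotent}
Every class in $H^1(Y,M^{-q})$ is killed by the iterated Frobenius map $H^1(Y,M^{-q})\to H^1(Y,M^{-qp^e})$ for some $e$.
\end{proposition}

\begin{proof}
Take $D$ as in Lemma~\ref{divisor} and identify $M^{-q}$ with the ideal $\cO_Y(-qD)$. By part (1) of the lemma, the maps
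\[
H^1(Y,M^{-q})\to H^1(Y,\cO_Y)
\]
are injective. They commute with Frobenius, and their images lie in
\[
N=\ker\big(H^1(Y,\cO_Y)\to H^1(D,\cO_D)\big).
\]
It is therefore enough to show that Frobenius is nilpotent on $N$. If it is not, then $N$ contains a nonzero fixed vector, because $N$ is finite dimensional and $k$ is algebraically closed. By the Artin--Schreier sequence, the fixed vectors in $H^1(Y,\cO_Y)$ and $H^1(D,\cO_D)$ are $H^1_{\et}(Y,\bF_p)$ and $H^1_{\et}(D,\bF_p)$ respectively. This contradicts part (2) of the lemma.
\end{proof}

For ample $M$, and for nef and big $M$ on a surface, the following theorem is part of \cite[Cor.~2.8]{DI87}. We need it for mobile $M$, since the covers in Theorem~\ref{main1} are given by rational maps and may have any dimension.

\begin{theorem}\label{vanishing}
If $\tau^{\le1}F_*\Omega^\bullet_Y\simeq\cO_Y\oplus\Omega^1_Y[-1]$, then $H^0(Y,\Omega^1_Y\otimes M^{-q})=0$ for all $q$.
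\end{theorem}

\begin{proof}
The spaces $H^0(Y,\Omega^1_Y(-qD))$ form a decreasing chain of subspaces of the finite dimensional space $H^0(Y,\Omega^1_Y)$, with zero intersection. So they vanish for large $q$. Suppose that they do not all vanish, and let $q$ be the largest power of $p$ with $H^0(Y,\Omega^1_Y\otimes M^{-q})\neq0$.

Let $q'\ge q$. By \eqref{tango}, the kernel of $H^1(Y,M^{-q'})\to H^1(Y,M^{-pq'})$ is a quotient of
\[
H^0(Y,B^1_Y\otimes M^{-q'})\subset H^0(Y,\Omega^1_Y\otimes M^{-pq'})=0.
\]
Thus Frobenius is injective on $H^1(Y,M^{-q'})$ for every $q'\ge q$. By Proposition~\ref{nilpotent}, all these groups vanish.

Now consider $H^1(Y,F_*\Omega^\bullet_Y\otimes M^{-q})$. The stupid filtration makes it an extension of subquotients of $H^1(Y,M^{-pq})$ and $H^0(Y,\Omega^1_Y\otimes M^{-pq})$, so it is zero. On the other hand it equals $H^1(Y,\tau^{\le1}F_*\Omega^\bullet_Y\otimes M^{-q})$, which by hypothesis has $H^0(Y,\Omega^1_Y\otimes M^{-q})$ as a direct summand. This contradicts the choice of $q$.
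\end{proof}

\section{Tango frames and quotients by $\alpha_p$}

Let $X_0$ be a smooth projective variety of dimension $n\ge2$ with a very ample line bundle $L$. We first build the required forms on an affine space bundle over $X_0$. This bundle is the quotient of a vector bundle by $n$ twisted copies of $\alpha_p$, and it has a compactification with small boundary.

\begin{construction}\label{quotient}
Let $R=\bigoplus_{d\ge0}H^0(X_0,L^d)$, and choose nonzero sections $s_0,\dots,s_n\in H^0(X_0,L)$ without common zeros. Put $N=n(n+1)$, and consider the graded polynomial ring in $N$ variables
\[
R'=R[v_{a,j}: 1\le a\le n,\ 0\le j\le n],\qquad \deg v_{a,j}=1.
\]
For $1\le a\le n$, let $\partial_a$ be the $R$-linear derivation of $R'$ given by
\[
\partial_a v_{b,j}=\delta_{ab}\,s_j^2 .
\]
It is homogeneous of degree one. Let $S=\bigcap_a\ker\partial_a$. This graded subring contains $R[v_{a,j}^p]$, so it is a finitely generated $k$-algebra over which $R'$ is finite. Define
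\[
P=\Proj S,\qquad U_i=D_+(s_i)\subset P,\qquad U=\bigcup_i U_i .
\]
The inclusion $R\subset S$ gives an affine morphism $\rho\colon U\to X_0$. We also write $L$ for $\rho^*L$. The sections of $L^d$ on $U_i$ are the elements of degree $d$ in $S[1/s_i]$.
\end{construction}

\begin{proposition}\label{bundle}
In Construction~\ref{quotient}, the following hold.
\begin{enumerate}
\item The complement of $U$ in $P$ has codimension $n+1$.
\item The morphism $\rho$ is Zariski locally an affine space of dimension $N$. In particular, it is smooth.
\item There are sections $\omega_1,\dots,\omega_n\in H^0(U,B^1_U\otimes L^{-1})$ that are linearly independent in $\Omega^1_U\otimes L^{-p}$ at every point of $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
The ring $S$ contains all $p$-th powers of $R'$, so $\Proj R'\to P$ is a finite universal homeomorphism, and $\dim P=n+N$. The $s_i$ have no common zero on $X_0$, so their common zero locus in $\Proj R'$ is supported on $\Proj k[v_{a,j}]=\bP^{N-1}$. This proves (1).

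Fix $i$, and let $A_i$ be the coordinate ring of $\{s_i\ne0\}\subset X_0$. Put
\[
t_{a,i}=v_{a,i}/s_i^2\in R'[1/s_i].
\]
This element has degree $-1$ and satisfies $\partial_bt_{a,i}=\delta_{ab}$. The degree zero part of $R'[1/s_i]$ is the polynomial ring over $A_i$ in the $v_{a,j}/s_i$. By a triangular change of variables, it is also the polynomial ring over $A_i$ in
\[
z_a=s_it_{a,i},\qquad w_{a,j}=(v_{a,j}-s_j^2t_{a,i})/s_i\quad(j\ne i).
\]
In these coordinates $s_i^{-1}\partial_a=\partial/\partial z_a$. The $\partial_a$ are $R$-linear, so $S[1/s_i]$ is their common kernel on $R'[1/s_i]$. Therefore
\begin{equation}\label{chart}
U_i=\Spec A_i[y_a,w_{a,j}],\qquad y_a=z_a^p,
\end{equation}
where the $y_a$ and $w_{a,j}$ are algebraically independent over $A_i$. This proves (2).

The element $t_{a,i}^p$ is a section of $L^{-p}$ on $U_i$. The difference $t_{a,i}-t_{a,j}$ is killed by every $\partial_b$, so it is a section of $L^{-1}$ on $U_i\cap U_j$. Thus $t_{a,i}^p-t_{a,j}^p$ is a $p$-th power on $U_i\cap U_j$, and the $t_{a,i}^p$ define a global section $\omega_a$ of $B^1_U\otimes L^{-1}$. On $U_i$ we have $t_{a,i}^p=y_as_i^{-p}$, and so
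\[
\omega_a=dy_a\otimes s_i^{-p}.
\]
By \eqref{chart}, the $y_a$ are part of a system of coordinates on $U_i$. This proves (3).
\end{proof}

\begin{proposition}\label{existence}
There are a smooth projective variety $X$ with a Tango frame and a finite, generically \'etale morphism $X\to X_0$. If $X_0=\bP^n$, then $X$ can be chosen simply connected.
\end{proposition}

\begin{proof}
Embed $P$ in a projective space. Apply Lemma~\ref{bertini} to two rank $n$ subbundles of $\Omega^1_U$: the subbundle $\rho^*\Omega^1_{X_0}$, and the image of $(\omega_1,\dots,\omega_n)\colon (L^p)^{\oplus n}\to\Omega^1_U$. We obtain a smooth projective variety $X\subset U$ of dimension $n$. The map $X\to X_0$ is proper and affine, hence finite, and it is generically \'etale by the choice of the first subbundle. So $L|_X$ satisfies condition (1) of Definition~\ref{frame}. By the choice of the second subbundle, the restrictions of the $\omega_a$ satisfy condition (2).

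Suppose that $X_0=\bP^n$, and take $L=\cO(1)$. Then $\Proj R'=\bP^{n+N}$. The preimage $X'$ of $X$ in this projective space has dimension $n$ and is cut out by $N$ hypersurfaces, so it is a complete intersection. Complete intersections of dimension at least two, reduced or not, are simply connected \cite[XII, Cor.~3.5]{SGA2}. Since $X'\to X$ is a universal homeomorphism, $X$ is simply connected as well.
\end{proof}

\section{Covers and decomposition}

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $X$ be as in Proposition~\ref{existence}, and let $f\colon Y\dashrightarrow X$ be dominant. Proposition~\ref{survive} gives a mobile line bundle $M$ on $Y$ with
\[
0\neq H^0(Y,B^1_Y\otimes M^{-1})\subset H^0(Y,\Omega^1_Y\otimes M^{-p}).
\]
By Theorem~\ref{vanishing}, the complex $\tau^{\le1}F_*\Omega^\bullet_Y$ does not decompose. By \cite[Thm.~2.1]{DI87}, the variety $Y$ does not lift to $W_2(k)$. This proves (1).

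If $f$ is a finite morphism, we may take $M$ ample. Then $H^0(Y,M^{-p})=0$, so \eqref{tango} embeds $H^0(Y,B^1_Y\otimes M^{-1})$ in $H^1(Y,M^{-1})$. This proves (2).

For (3), fix a nonzero $s\in H^0(X,L)$. For $t\in H^0(X,L)$ and $1\le a\le n$, the product $\eta_{t,a}=s^{p-1}t\,\omega_a$ is a regular $1$-form on $X$. The form $s^p\omega_a$ is locally exact, so
\[
d\eta_{t,a}=d(t/s)\wedge s^p\omega_a .
\]
At the generic point, the forms $d(t/s)$ span $\Omega^1_X$, and so do the forms $s^p\omega_a$. Hence the $d\eta_{t,a}$ generically span $\Omega^2_X$. If $df$ has generic rank at least two, then $d(f^*\eta_{t,a})\neq0$ for some $t$ and $a$. The form $f^*\eta_{t,a}$ is regular outside codimension two, hence regular on $Y$. So the differential $H^0(Y,\Omega^1_Y)\to H^0(Y,\Omega^2_Y)$ on the first page is nonzero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By \cite[Thm.~4.1]{dJ96}, some finite separable extension of $K$ is the function field of a smooth projective variety $X_0$. Theorem~\ref{main1} applied to $X_0$ gives (1). For (2), take for $X_0$ the surface of \cite{vDdB21}, and note that a variety dominating $X$ also dominates $X_0$.
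\end{proof}

We turn to Theorem~\ref{main2}. From now on, $X$ is any smooth projective variety of dimension $n\ge1$. Write $X'=X^{(1)}$ and $K=F_{X/k,*}\Omega^\bullet_X$. Let $T^\sharp$ be the divided power envelope of the zero section in the tangent bundle of $X'$. It is the group scheme with graded Hopf algebra $\Gamma^\bullet(\Omega^1_{X'})$. We use the following facts about the de Rham stack; see \cite[\S2.7]{fg} and \cite[\S3]{Petrov25}.
\begin{enumerate}
\item[(a)] There is a gerbe $\nu\colon\cG\to X'$ banded by $T^\sharp$ with $R\nu_*\cO_\cG\simeq K$.
\item[(b)] The relative Frobenius $X\to X'$ lifts to a map $X\to\cG$.
\end{enumerate}
We also use Koszul duality: the weight $i$ part of the cobar complex of $\Gamma^\bullet(\Omega^1_{X'})$, which computes the cohomology of $BT^\sharp$, is quasi-isomorphic to $\Omega^i_{X'}[-i]$.

\begin{construction}[Truncating the gerbe]
Choose $e$ with $p^e>n$, and let $\mathcal{A}\subset\Gamma^\bullet(\Omega^1_{X'})$ be the subalgebra generated by the pieces of degree less than $p^e$. In terms of a local basis $x_1,\dots,x_n$ of $\Omega^1_{X'}$, it has a basis consisting of the monomials $\prod_i\gamma_{m_i}(x_i)$ with all $m_i<p^e$. It is a graded Hopf subalgebra over which $\Gamma^\bullet(\Omega^1_{X'})$ is locally free. So $H=\Spec\mathcal{A}$ is a finite locally free infinitesimal quotient of $T^\sharp$. Let $\cH\to X'$ be the $H$-gerbe obtained by pushing out $\cG$ along $T^\sharp\to H$.
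\end{construction}

\begin{proposition}\label{section}
If a flat morphism of schemes $g\colon Z\to X'$ lifts to $\cH$, then $g^*K\simeq\bigoplus_ig^*\Omega^i_{X'}[-i]$.
\end{proposition}

\begin{proof}
The lift identifies $\cH_Z$ with $BH_Z$. The pushforward of the structure sheaf along $BH_Z\to Z$ is computed by the cobar complex of $g^*\mathcal{A}$, which is graded by weight. In weights $i\le n$ it coincides with the cobar complex of $\Gamma^\bullet(g^*\Omega^1_{X'})$, because $n<p^e$. Hence it has $\bigoplus_{i\le n}g^*\Omega^i_{X'}[-i]$ as a direct summand. Pulling back along $\cG_Z\to\cH_Z$, and using (a) and flat base change, we obtain a map
\[
\alpha\colon\bigoplus_{i\le n}g^*\Omega^i_{X'}[-i]\to g^*K .
\]
Whether $\alpha$ is a quasi-isomorphism can be checked fpqc locally on $Z$. We may therefore assume that $\cG_Z$ has a section whose image in $\cH_Z$ is isomorphic to the given one. Then $\cG_Z\to\cH_Z$ is the map $BT^\sharp_Z\to BH_Z$, and $\alpha$ is the inclusion of the weights at most $n$ in the cobar complex of $\Gamma^\bullet(g^*\Omega^1_{X'})$. The higher weights are acyclic, since $\Omega^i_{X'}=0$ for $i>n$.
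\end{proof}

\begin{proposition}\label{approx}
There are a projective variety $P$ and an open subset $Z\subset P$, with complement of codimension greater than $n$, together with a smooth morphism $Z\to X'$ that lifts to $\cH$.
\end{proposition}

\begin{proof}
By (b) there is a map $X\to\cH$ over $X'$. It factors as $X\to\cH\times_{X'}X\to\cH$. The first arrow is an $H$-torsor and the second is a base change of Frobenius, so the composite is finite locally free and surjective. Let $\cV$ be the pushforward of $\cO_X$, a vector bundle on $\cH$.

For $x\in X(k)$, the fibre $\cV_x$ is the ring of functions on the nonempty finite scheme $X\times_\cH x$, on which the fibre $H_x$ of $H$ acts freely. This scheme embeds equivariantly in $\Spec\Sym\cV_x$. So $H_x$ acts freely on a nonempty open subset of the projective space $\Proj\Sym(\cV_x\oplus k)$.

Let $\mathcal{P}\to\cH$ be the fibre product of $n+1$ copies of $\Proj\Sym(\cV\oplus\cO)$, and let $\mathcal{Z}\subset\mathcal{P}$ be the open substack where the stabilizers are trivial. A point of a product has trivial stabilizer as soon as one of its coordinates does. Hence the complement of $\mathcal{Z}$ has codimension at least $n+1$ in each fibre over $X'$.

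The scheme $Q=\mathcal{P}\times_\cH X$ is a projective variety, and $\mathcal{P}$ is its quotient stack by a finite locally free groupoid. This groupoid is a nilpotent thickening of its identity section, because $H$ is infinitesimal and $X\to X'$ is radicial. By \cite[V, Thm.~4.1]{SGA3}, the quotient $P$ exists as a scheme, and the open subset $Z\subset P$ corresponding to $\mathcal{Z}$ represents $\mathcal{Z}$. In particular $Z$ maps to $\cH$. Since the groupoid is infinitesimal, $\cO_Q^{p^l}\subset\cO_P\subset\cO_Q$ for large $l$. So $P$ is finite over a Frobenius twist of $Q$, and is a projective variety homeomorphic to $Q$.

Finally, $Z\times_{X'}X$ is the quotient of an open subset of $Q$, which is smooth over $X$, by a free action of $H_X$. It is therefore smooth over $X$. By flat descent, $Z$ is smooth over $X'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $g\colon Z\to X'$ be as in Proposition~\ref{approx}. Lemma~\ref{bertini}, applied to the subbundle $g^*\Omega^1_{X'}\subset\Omega^1_Z$, gives a smooth projective variety $Y\subset Z$ of dimension $n$ such that $\pi=g|_Y$ is generically \'etale. Being proper and dominant, $\pi$ is surjective. By Proposition~\ref{section}, the complex of vector bundles $g^*K$ decomposes in $D(Z)$. Hence so does its restriction $\pi^*K$ in $D(Y)$.
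\end{proof}

\end{document}
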